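\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bK}{\mathbf K}
\newcommand{\bH}{\mathbf H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathrm R}
\newcommand{\Rt}{\widetilde{\mathrm R}}
\newcommand{\CG}{\mathrm C_G}
\newcommand{\NG}{\mathrm N_G}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
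\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sur}{Sur}

\begin{document}

\title{\bf A splitting principle for the higher $K$-theory\\
of group actions with finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vezzosi and Vistoli which expresses the equivariant $K$-theory of an action with finite stabilizers on a regular separated noetherian algebraic space through the fixed loci of subgroups isomorphic to $\mu_n$. The base field is arbitrary, the group need not be smooth, and only the orders of these subgroups are inverted.

Once roots of unity are added to the coefficients, both sides obey the projective bundle formula, and this leaves an elementary statement about split tori. We also correct the rationality hypothesis in one exceptional situation.
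\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new and simpler proof of the decomposition theorem of Vezzosi and Vistoli \cite{VV}. Let $G$ be an affine group scheme of finite type over a field $k$, and let $X$ be a noetherian regular separated algebraic space over $k$ on which $G$ acts with finite geometric stabilizers. After a few primes are inverted, the equivariant $K$-theory ring $K_*(X,G)$ breaks into factors attached to the fixed loci of certain finite subgroups. The model is the splitting of the representation ring of a finite group by characters. For finite groups acting on schemes the decomposition was found by Vistoli \cite{Vi}; its topological counterpart is in \cite{AS}.

We recall the terminology of \cite{VV}. A subgroup scheme $\sigma\subseteq G$ is \emph{dual cyclic} if $\sigma\simeq\mu_n$ for some $n$, and \emph{essential} if $X^\sigma\ne\emptyset$. Its representation ring $\R(\sigma)\simeq\ZZ[t]/(t^n-1)$ has a canonical quotient $\Rt(\sigma)\simeq\ZZ[t]/(\Phi_n)$, where $\Phi_n$ is the cyclotomic polynomial. The normalizer modulo the centralizer, $w_G(\sigma)=\NG(\sigma)/\CG(\sigma)$, is a subgroup of the finite constant group $\Aut(\sigma)$. We choose a set $\cC(G)$ of representatives of the $G(k)$-conjugacy classes of essential dual cyclic subgroups.

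The stabilizer of the action is quasi-finite over the noetherian space $X$, so the orders of its fibers are bounded. Hence the orders of the essential dual cyclic subgroups have a least common multiple $N$; put $\Lambda=\ZZ[1/N]$. For a group $C$ acting on a space $Z$, the \emph{geometric part} $K_*(Z,C)_\geom$ is obtained from $K_*(Z,C)\otimes\Lambda$ by inverting the elements of rank $1$ of $\R(C)\otimes\Lambda$. Finally, we call the action \emph{sufficiently rational} if
\begin{enumerate}
\item[(R1)] for each algebraically closed extension $\Omega$ of $k$, every essential dual cyclic subgroup of $G_\Omega$ is $G(\Omega)$-conjugate to one coming from a dual cyclic subgroup of $G$;
\item[(R2)] distinct members of $\cC(G)$ are not conjugate over an algebraic closure $\overline k$.
\end{enumerate}

\begin{maintheorem}[Vezzosi--Vistoli]
Suppose that
\begin{enumerate}
\item[\rm(a)] the geometric stabilizers of the action of $G$ on $X$ are finite;
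\item[\rm(b)] conditions {\rm(R1)} and {\rm(R2)} hold;
\item[\rm(c)] $G/\CG(\sigma)$ is smooth for every $\sigma\in\cC(G)$.
\end{enumerate}
Then the set $\cC(G)$ is finite, and the canonical homomorphism of $\R(G)$-algebras
\[
\Psi\colon K_*(X,G)\otimes\Lambda\longrightarrow
\prod_{\sigma\in\cC(G)}\bigl(K_*(X^\sigma,\CG(\sigma))_\geom\otimes\Rt(\sigma)\bigr)^{w_G(\sigma)}
\]
is an isomorphism.
\end{maintheorem}

One point in the statement needs comment. In \cite{VV} condition (R1) is imposed only for $\Omega=\overline k$, although the proof of Proposition~5.6 there uses it at arbitrary geometric points of $X$. The two forms are equivalent when $X$ is of finite type over $k$, when $G$ is smooth, and when $G$ is abelian. In the remaining case they can differ (Example~\ref{counter}), and whenever they do, $\Psi$ is \emph{not} an isomorphism (Proposition~\ref{sharp}). So we prove the theorem of \cite{VV} in every case in which it is true. The weakening of (c) considered in \cite{VV} is also covered (Remark~\ref{weaker}).

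The original proof has three stages. For a split torus it uses Thomason's generic slice theorem, the self-intersection formula and the invertibility of an Euler class. For $\GL_n$ it descends from the maximal torus, by means of a theorem of Merkurjev, completions of representation rings and an \'etale Galois covering between these completions. The general case rests on an analysis of the fixed loci in $\GL_n\times^GX$.

Other approaches restrict the group or enlarge the coefficients. To\"en \cite{To} treats Deligne--Mumford stacks with rational coefficients by \'etale descent. Edidin and Graham \cite{EG} and Krishna and Sreedhar \cite{KS} work over $\mathbb C$, with complex coefficients and finite inertia. Tabuada and Van den Bergh treat additive invariants of smooth schemes acted on by finite groups \cite{TV1} or tori \cite{TV2}. Schadeck \cite{Sc}, building on \cite{VV}, translates the result into the language of the cyclotomic inertia stack of \cite{AGV}; see also \cite{Sa}.

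\smallskip

The plan is as follows. In Section~2 we adjoin a root of unity to $\Lambda$ and define a character map $\ch$ from the $K$-theory of $\cX=[X/G]$ to the geometric $K$-theory of a variant $I\cX$ of the inertia stack. This map is natural in $\cX$ and involves no invariants under finite groups. We also show that a virtual vector bundle with zero trace is nilpotent; this is the only noetherian induction in the paper. For a split torus (Section~3) this lemma, the localization sequence and the projection formula show that $\ch$ is bijective. The main point comes in Section~4: by the Chinese remainder theorem, the map $\ch$ for a projective bundle is a direct sum of copies of the map $\ch$ for its base. This replaces the whole second stage of \cite{VV}, and proves that $\ch$ is bijective for every group. In Section~5 a tangent space computation identifies $\ch$ with a faithfully flat extension of $\Psi$. None of the tools of the original proof listed above is used. The results on $K$-theory that we assume are listed at the start of Section~2.

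Several of the ideas are borrowed. Twisting by eigenvalues on the inertia stack is the construction of \cite{AS}, \cite{To} and \cite{EG}. Comparing two equivariant theories by passing to a flag bundle on both sides is the method of Quillen \cite{Q} and of Hopkins, Kuhn and Ravenel \cite{HKR}, and our nilpotence lemma is in the spirit of \cite{Q}. The torus case is a form of the concentration theorem of Segal \cite{Se} and Thomason \cite{Th2}. Factoring the relation of a projective bundle according to its fixed components is familiar from Lefschetz formulas, as in \cite{BFQ}. Our contribution is to combine these into a proof of the theorem over $\ZZ[1/N]$, for arbitrary $G$ and $k$.

\section{General constructions}

\emph{Notation.} All groups are affine group schemes of finite type over $k$. A \emph{regular quotient} is a stack isomorphic to $[X/G]$, with $X$ a noetherian regular separated algebraic space over $k$. One can always take $G=\GL_n$. Indeed, if $G\subseteq\GL_n$, then $[X/G]=[Y/\GL_n]$ with $Y=\GL_n\times^GX$. The map $Y\to\GL_n/G$ pulls back to $\GL_n\times X\to\GL_n$, so $Y$ is noetherian, regular and separated by faithfully flat descent.

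We write $K'_*(\cX)$ for the $K$-theory of coherent sheaves, $K_*(\cX)$ for that of perfect complexes, and $K^\circ(\cX)$ for the Grothendieck ring of vector bundles. Thus $K_*(X,G)=K_*([X/G])$. We use the following standard facts; see \cite[Theorems 2.7, 3.1, 4.1]{Th1} and, for stacks, \cite[\S\S2--3]{Kh}.

\begin{enumerate}
\item[(K1)] $K_*$ is a contravariant functor to graded-commutative rings, and $K_*(\cX)=K'_*(\cX)$ for a regular quotient $\cX$.
\item[(K2)] A closed immersion $j\colon\cZ\to\cX$ of noetherian quotient stacks gives a long exact sequence of $K^\circ(\cX)$-modules
\[
\cdots\to K'_i(\cZ)\xrightarrow{j_*}K'_i(\cX)\to K'_i(\cX\setminus\cZ)\to K'_{i-1}(\cZ)\to\cdots.
\]
If both stacks are regular quotients, then $j_*(j^*a\cdot b)=a\cdot j_*b$.
\item[(K3)] If $\cX'\to\cX$ is an affine bundle (a torsor under a vector bundle) over a regular quotient, then $K_*(\cX)\to K_*(\cX')$ is an isomorphism.
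\item[(K4)] If $\PP(E)$ is the bundle of lines in a vector bundle $E$ of rank $r$ on a regular quotient $\cX$, then $t\mapsto[\cO(-1)]$ induces an isomorphism
\[
K_*(\cX)[t]\big/\bigl(\textstyle\sum_{l=0}^r(-1)^l[\bigwedge^lE]\,t^{r-l}\bigr)\simeq K_*(\PP(E)).
\]
\end{enumerate}

As in the statement of the Main Theorem, we also use that the fixed locus of a finite diagonalizable group on a noetherian regular separated algebraic space is closed and regular \cite[Proposition~3.1]{Th2}. (At a fixed point the action grades the completed local ring, and the fixed locus is cut out by the members of nonzero degree of a homogeneous regular system of parameters.)

Let $T\subseteq\GL_n$ be the diagonal torus and $V$ the standard bundle on a regular quotient $[Y/\GL_n]$. Then $[Y/T]$ classifies complete flags $V_\bullet$ in $V$ together with splittings of the maps $V_i\to V_i/V_{i-1}$. Consequently
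\begin{equation}\label{tower}
[Y/T]\to[Y/\GL_n]\ \text{ is an affine bundle over a tower of projective bundles.}
\end{equation}
In particular $K_*(Y,\GL_n)\to K_*(Y,T)$ is split injective.

\subsection{The homomorphism $\Psi$}

Let $C$ act on a regular space $Z$, and let $D$ be a finite diagonalizable group mapping to the center of $C$ and acting trivially on $Z$. Every equivariant sheaf is the direct sum of its eigensheaves for $D$, so each $a\in K_*(Z,C)$ is a sum of components $a_\chi$, indexed by the characters of $D$. The map
\begin{equation}\label{weights}
K_*(Z,C)\longrightarrow K_*(Z,D\times C)=K_*(Z,C)\otimes\R(D),\qquad a\longmapsto\sum_\chi a_\chi\otimes\chi,
\end{equation}
is the pullback along the multiplication $D\times C\to C$, hence a ring homomorphism. Taking $Z=X^\sigma$, $C=\CG(\sigma)$ and $D=\sigma$ we obtain the $\sigma$-component of $\Psi$:
\begin{equation}\label{psi}
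a\longmapsto\sum_\chi(a|_{X^\sigma})_\chi\otimes\chi\ \in\ K_*(X^\sigma,\CG(\sigma))_\geom\otimes\Rt(\sigma).
\end{equation}
The same formula makes the target an $\R(G)$-algebra.

The group $w_G(\sigma)$ acts on $K_*(X^\sigma,\CG(\sigma))$ by the deck transformations of the torsor $[X^\sigma/\CG(\sigma)]\to[X^\sigma/\NG(\sigma)]$. It acts compatibly on $\R(\CG(\sigma))$, preserving ranks, and so it acts on the geometric part. Likewise $[X^\sigma/(\sigma\times\CG(\sigma))]$ is a $w_G(\sigma)$-torsor over $[X^\sigma/(\sigma\rtimes\NG(\sigma))]$, and the deck transformations induce the diagonal action on $K_*(X^\sigma,\CG(\sigma))\otimes\R(\sigma)$. Since multiplication extends to a homomorphism $\sigma\rtimes\NG(\sigma)\to G$, the element \eqref{psi} is invariant. This defines $\Psi$; it is the map $\Psi_{X,G}$ of \cite[\S2.2]{VV}.

\subsection{Traces, nilpotence and the character map}\label{basic}

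Fix a positive integer $M$; for the Main Theorem we shall take $M=N$. Put
\[
\zeta=\exp(2\pi\sqrt{-1}/M),\qquad A=\ZZ[1/M,\zeta],\qquad \bK(\cX)=K_*(\cX)\otimes A.
\]
Since $\prod_{i=1}^{M-1}(1-\zeta^i)=M$, the difference of two distinct powers of $\zeta$ is a unit in $A$.

Call a regular quotient \emph{admissible} if every dual cyclic subgroup of the stabilizer of a geometric point has order dividing $M$. A regular quotient with a representable morphism to an admissible one is admissible.

Let $I\cX$ be the stack of pairs $(x,\phi)$, where $x\in\cX(S)$ and $\phi\colon\mu_{M,S}\to\Aut_S(x)$ is a homomorphism, not necessarily injective. It is functorial in $\cX$, and the projection $\pi\colon I\cX\to\cX$ is representable. Let $\bH_G$ be the scheme of homomorphisms $\mu_M\to G$, on which $G$ acts by conjugation. It is closed in the Weil restriction of $G$ along the finite scheme $\mu_M$, hence affine of finite type. By definition
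\[
I[X/G]=\bigl[\{(x,\phi)\in X\times\bH_G : \phi\text{ fixes }x\}\big/G\bigr].
\]
Therefore, for $\phi\in\bH_G(k)$,
\begin{equation}\label{orbit}
\text{the part of $I[X/G]$ over the orbit $G/\CG(\phi)\subseteq\bH_G$ is }[X^\phi/\CG(\phi)].
\end{equation}
The scheme $\bH_{\GL_n}$ parametrizes $\ZZ/M$-gradings of the trivial bundle of rank $n$. It is a finite disjoint union of open orbits of rational points, distinguished by the ranks of the graded pieces. Hence $I\cX$ is admissible whenever $\cX$ is.

Through $\phi$, the group $\mu_M$ acts on every coherent sheaf $F$ on $I\cX$, which thus has a weight decomposition $F=\bigoplus_{i\in\ZZ/M}F_i$. Define the \emph{trace} of a vector bundle $E$ on $\cX$ to be the locally constant function
\[
\tr E=\sum_i\zeta^i\operatorname{rank}(\pi^*E)_i\colon I\cX\longrightarrow A.
\]
It extends to an $A$-algebra homomorphism on $K^\circ(\cX)\otimes A$, compatible with pullbacks. Where $\phi$ is trivial, the trace is the rank.

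\begin{lemma}\label{nil}
Let $\cX$ be admissible. If $a\in K^\circ(\cX)\otimes A$ has zero trace, its image in $\bK(\cX)$ is nilpotent.
\end{lemma}

\begin{proof}
By \eqref{tower} we may assume that $\cX=[Y/T]$ with $T$ a split torus. The geometric stabilizers are diagonalizable, so by admissibility they are among the subgroups of $T[M]=\mu_M^n$. These subgroups are finite in number and defined over $k$. We show by noetherian induction that a power of $a$ annihilates $K'_0(Z,T)\otimes A$, for each reduced invariant closed subspace $Z\subseteq Y$. By (K2) it is enough to find, when $Z\neq\emptyset$, a nonempty invariant open $U\subseteq Z$ such that $a$ restricts to zero in $K^\circ([U/T])\otimes A$.

Let $H$ be minimal among the stabilizers of geometric points of $Z$. Remove from $Z$ the fixed loci of all the subgroups of $T[M]$ not contained in $H$. This leaves a nonempty invariant open $U$ all of whose geometric stabilizers equal $H$. As $U$ is reduced, $H$ acts trivially on it. Then $T/H$ acts freely, and the quotient $U'$ is a noetherian algebraic space.

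Extend each character $\chi$ of $H$ to a character $\tilde\chi$ of $T$. Decomposing under $H$, we can write any equivariant vector bundle on $U$ as $\bigoplus_\chi\tilde\chi\otimes E_\chi$, with $E_\chi$ pulled back from $U'$. Only finitely many bundles occur in $a$, and after shrinking $U'$ all the corresponding $E_\chi$ are free. Then $a|_U=\sum_\chi c_\chi\tilde\chi$ with $c_\chi\in A$. The vanishing of the trace gives
\[
\sum_\chi c_\chi\zeta^{\langle\chi,\phi\rangle}=0\qquad\text{for all }\phi\colon\mu_M\to H,
\]
where $\langle\chi,\phi\rangle\in\ZZ/M$ is the weight of $\chi\circ\phi$. Since $M$ kills the character group $\widehat H$, the functions $\chi\mapsto\zeta^{\langle\chi,\phi\rangle}$ are all the complex characters of $\widehat H$. Hence every $c_\chi$ is zero.
\end{proof}

Let $\bK(\cX)_\geom$ be the localization of $\bK(\cX)$ at all elements of $K^\circ(\cX)\otimes A$ of constant rank $1$. It is a contravariant functor of $\cX$. We show that a single element suffices. The polynomial
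\[
\eta(x)=\frac1M(1+x+\dots+x^{M-1})
\]
takes the value $1$ at $1$, and vanishes at the other powers of $\zeta$. For a vector bundle $V$ of rank $n$, express $\eta(x_1)\cdots\eta(x_n)$ in the elementary symmetric functions and substitute the exterior powers of $V$. This gives a class $e(V)\in K^\circ(\cX)[1/M]$. Call $V$ \emph{faithful} if the geometric stabilizers act faithfully on its fibers. In this case $\tr e(V)$ equals $1$ at the geometric points where $\phi$ is trivial, and $0$ at all the others.

\begin{corollary}\label{geom}
Let $\cX$ be admissible.
\begin{enumerate}
\item[\rm(i)] For any faithful $V$ we have $\bK(\cX)_\geom=\bK(\cX)[1/e(V)]$. Elements of $K^\circ(\cX)\otimes A$ of rank zero are nilpotent in this ring.
\item[\rm(ii)] Statements {\rm(K3)} and {\rm(K4)} hold over $\cX$ with $\bK(-)_\geom$ in place of $K_*$.
\item[\rm(iii)] If $M=N$ and $\cX=[Z/C]$, then $\bK(\cX)_\geom=K_*(Z,C)_\geom\otimes_\Lambda A$.
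\end{enumerate}
\end{corollary}

\begin{proof}
If $a$ has rank zero, then $a\,e(V)$ has zero trace, so $a$ is nilpotent in $\bK(\cX)[1/e(V)]$. Thus all elements of rank $1$ are units there. As $e(V)$ has rank $1$, this proves (i). A faithful bundle remains faithful on an affine or projective bundle over $\cX$, so (ii) follows by inverting $e(V)$ in (K3) and (K4). For (iii), take for $V$ a faithful representation of $C$; then $e(V)$ is one of the elements inverted in $K_*(Z,C)_\geom$.
\end{proof}

Let $\theta$ be the $A$-linear automorphism of $\bK(I\cX)$ that multiplies the part of weight $i$ by $\zeta^i$. By \eqref{weights}, with $D=\mu_M$, it is a ring automorphism. The \emph{character map} of an admissible stack is the ring homomorphism
\[
\ch_\cX\colon\bK(\cX)\xrightarrow{\ \pi^*\ }\bK(I\cX)\xrightarrow{\ \theta\ }\bK(I\cX)\longrightarrow\bK(I\cX)_\geom.
\]
It commutes with pullbacks, because pullback along $I\cX'\to I\cX$ preserves weights. We shall see in Section~5 that under the hypotheses of the Main Theorem it is $\Psi\otimes_\Lambda A$. So our task is to prove that $\ch_\cX$ is bijective.

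\section{The main theorem: the split torus case}

The following observation takes the place of the self-intersection formula.

\begin{lemma}\label{formal}
Let $j^*\colon P\to Q$ be a homomorphism of graded-commutative rings, and $j_*\colon Q\to P$ an additive map of degree zero such that $j_*(j^*a\cdot b)=a\cdot j_*b$. If $j_*$ is bijective, so is $j^*$.
\end{lemma}

\begin{proof}
Let $u\in Q_0$ satisfy $j_*u=1$. Then $j_*(j^*a\cdot u)=a$, so the map $a\mapsto j^*a\cdot u$ is the inverse of $j_*$. Its image contains $1$, so $u$ is a unit. Hence $j^*$ is bijective.
\end{proof}

\begin{theorem}\label{torus}
If $T=\mathbb G_m^n$ and $\cX=[Y/T]$ is admissible, then $\ch_\cX$ is an isomorphism.
\end{theorem}

\begin{proof}
The scheme $\bH_T$ is the finite set $(\ZZ/M)^n$, so $I\cX$ is the disjoint union of the stacks $\cX_\phi=[Y^\phi/T]$, for $\phi=(\phi_1,\dots,\phi_n)\in(\ZZ/M)^n$. Let $x_1,\dots,x_n$ be the coordinate characters of $T$, and set
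\[
e_\phi=\eta(\zeta^{-\phi_1}x_1)\cdots\eta(\zeta^{-\phi_n}x_n)\in\R(T)\otimes A.
\]
The trace of $e_\phi$ is $1$ on $\cX_\phi$ and $0$ on the rest of $I\cX$. By Lemma~\ref{nil}, the elements $1-\sum_\phi e_\phi$ and $e_\phi e_\psi$, for $\phi\neq\psi$, are nilpotent in $\bK(\cX)$. So the principal open sets defined by the $e_\phi$ partition $\Spec\bK_0(\cX)$, and
\begin{equation}\label{product}
\bK(\cX)=\prod_\phi\bK(\cX)[1/e_\phi].
\end{equation}

Let $j\colon\cX_\phi\to\cX$ be the closed immersion. The restriction of $e_\phi$ to the open complement has zero trace, so it is nilpotent. By (K2), $j_*$ becomes bijective when $e_\phi$ is inverted, and by Lemma~\ref{formal} so does $j^*$.

On $\cX_\phi$ we have $\theta(x_i)=\zeta^{\phi_i}x_i$, so that $\theta(e_\phi)=e_0=e(x_1\oplus\dots\oplus x_n)$. Using Corollary~\ref{geom}(i) we get isomorphisms
\[
\bK(\cX)[1/e_\phi]\xrightarrow{\ j^*\ }\bK(\cX_\phi)[1/e_\phi]\xrightarrow{\ \theta\ }\bK(\cX_\phi)[1/e_0]=\bK(\cX_\phi)_\geom.
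\]
By \eqref{product}, their product over all $\phi$ is $\ch_\cX$.
\end{proof}

\section{The main theorem: the case of $\GL_n$}

Every admissible stack is a quotient by $\GL_n$, and $\ch_\cX$ does not depend on a presentation. The case of $\GL_n$ is therefore the following statement.

\begin{theorem}\label{gln}
The map $\ch_\cX\colon\bK(\cX)\to\bK(I\cX)_\geom$ is an isomorphism for every admissible stack $\cX$.
\end{theorem}

It follows at once from \eqref{tower}, Theorem~\ref{torus} and the next proposition.

\begin{proposition}[Splitting principle]\label{splitting}
Let $\cX$ be admissible, and let $\cX'\to\cX$ be an affine bundle, or the projective bundle of a vector bundle of rank $r\geq1$. Then $\ch_\cX$ is an isomorphism if and only if $\ch_{\cX'}$ is.
\end{proposition}

\begin{proof}
Since $\cX'\to\cX$ is representable, the fiber of $I\cX'\to I\cX$ over an $S$-point $(x,\phi)$ is the fixed locus of $\mu_M$, acting through $\phi$ on $\cX'\times_\cX S$.

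An affine bundle is the inverse image of the section $1$ in an extension of vector bundles $0\to E\to F\to\cO\to0$. Taking weight zero is exact, so $I\cX'$ is the affine bundle defined by $0\to(\pi^*E)_0\to(\pi^*F)_0\to\cO\to0$. By (K3) and Corollary~\ref{geom}(ii), pullback identifies $\ch_\cX$ with $\ch_{\cX'}$.

Now let $\cX'=\PP(E)$ and $h=[\cO(-1)]$. By (K4), the elements $1,h,\dots,h^{r-1}$ form a basis of $\bK(\cX')$ over $\bK(\cX)$. We claim that their images under $\ch_{\cX'}$ form a basis of $\bK(I\cX')_\geom$ over $\bK(I\cX)_\geom$. Granting this, $\ch_{\cX'}$ is the direct sum of $r$ copies of $\ch_\cX$, and we are done.

We check the claim over each of the finitely many connected components $\cZ$ of $I\cX$. Put $B=\bK(\cZ)_\geom$, and let $E_i$, of rank $r_i$, be the part of weight $i$ of $\pi^*E|_\cZ$. An invariant line subbundle lies locally in a single $E_i$, so the part of $I\cX'$ over $\cZ$ is $\coprod_i\PP(E_i)$. On $\PP(E_i)$ the bundle $\cO(-1)$ has weight $i$, so $\ch_{\cX'}(h)$ restricts to $\zeta^i[\cO(-1)]$. By Corollary~\ref{geom}(ii),
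\[
\bK\Bigl(\coprod_i\PP(E_i)\Bigr)_\geom=\prod_iB[t]/(q_i),\qquad
q_i(t)=\sum_{l=0}^{r_i}(-\zeta^i)^l\,[{\textstyle\bigwedge^l}E_i]\,t^{r_i-l},
\]
where $\ch_{\cX'}(h)$ corresponds to $t$ in every factor. By Corollary~\ref{geom}(i),
\[
q_i(t)\equiv(t-\zeta^i)^{r_i}\quad\text{modulo the nilradical of }B_0.
\]
The differences of the $\zeta^i$ are units, so the $q_i$ are pairwise comaximal in $B_0[t]$. By the Chinese remainder theorem the product above is $B[t]/(\prod_iq_i)$. As $\prod_iq_i$ is monic of degree $r$, this has the basis $1,t,\dots,t^{r-1}$.
\end{proof}

\section{The main theorem: the general case}

It remains to write out Theorem~\ref{gln} in terms of the given presentation $\cX=[X/G]$. Condition (c) enters only through the following form of the classical rigidity of diagonalizable groups.

\begin{lemma}\label{open}
Let $\phi\in\bH_G(k)$. If the orbit $O=G/\CG(\phi)$ is smooth, it is an open subscheme of $\bH_G$.
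\end{lemma}

\begin{proof}
A tangent vector to $\bH_G$ at $\phi$ is a homomorphism $\psi$ over $k[\varepsilon]/(\varepsilon^2)$ lifting $\phi$. The map $s\mapsto\psi(s)\phi(s)^{-1}$ is a $1$-cocycle of $\mu_M$ with values in $\Lie G$. It is a coboundary, since $\mu_M$ is linearly reductive. Thus $\psi$ is conjugate to $\phi$ by an element of $\Lie G\subseteq G(k[\varepsilon]/(\varepsilon^2))$, and the immersion $O\to\bH_G$ is bijective on tangent spaces at $\phi$.

So $\cO_{\bH_G,\phi}$ surjects onto a regular local ring with the same embedding dimension, and such a surjection is an isomorphism. Hence the immersion is open near $\phi$. Translating by $G(\overline k)$, we see that it is open everywhere.
\end{proof}

\subsection{Proof of the Main Theorem}\label{proofmain}

For the moment assume only (a), (c) and (R2), and let $M$ be any integer for which $\cX=[X/G]$ is admissible. Such an $M$ exists by (a), and is a multiple of $N$. For $\sigma\in\cC(G)$, the group $w_G(\sigma)$ acts freely on the nonempty finite set $\Sur(\sigma)$ of surjections $\mu_M\to\sigma$. Let $\Sigma$ be the set of pairs $(\sigma,\phi)$, where $\sigma\in\cC(G)$ and $\phi$ runs through representatives of the orbits of this action.

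By Lemma~\ref{open} and \eqref{orbit}, each $(\sigma,\phi)\in\Sigma$ gives a nonempty open substack
\[
\cU_{\sigma,\phi}\simeq[X^\sigma/\CG(\sigma)]
\]
of $I\cX$. A point $(x,\psi)$ with values in an algebraically closed field $\Omega$ lies in it exactly when $\psi$ is $G(\Omega)$-conjugate to $\phi$. Let $\cU$ be the union of these substacks.

\begin{lemma}\label{cover}
The $\cU_{\sigma,\phi}$ are pairwise disjoint, and $\cC(G)$ is finite. A geometric point $(x,\psi)$ lies in $\cU$ if and only if the image of $\psi$ is conjugate to a dual cyclic subgroup of $G$. In particular $\cU=I\cX$ if and only if {\rm(R1)} holds.
\end{lemma}

\begin{proof}
Transporters are schemes of finite type, so conjugacy of two subgroups over an algebraically closed field is unaffected by enlarging the field. If $\cU_{\sigma,\phi}$ meets $\cU_{\sigma',\phi'}$, then $\phi$ and $\phi'$ are conjugate over some $\Omega$, and (R2) gives $\sigma=\sigma'$. The conjugating element then normalizes $\sigma$, so $\phi$ and $\phi'$ are in the same $w_G(\sigma)$-orbit, and $\phi=\phi'$. Since $I\cX$ is noetherian, $\Sigma$ is finite.

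Suppose that the image of $\psi$ is conjugate to $\sigma_\Omega$, with $\sigma\subseteq G$ dual cyclic. Then $\sigma$ is essential, and we may take it in $\cC(G)$. Every surjection $\mu_{M,\Omega}\to\sigma_\Omega$ is defined over $k$, and $\NG(\sigma)(\Omega)$ maps onto $w_G(\sigma)$. So $\psi$ is conjugate to one of the chosen $\phi$. The converse is clear. For the last assertion, note that by admissibility the images of the various $\psi$ are exactly the dual cyclic subgroups of the geometric stabilizers.
\end{proof}

Next we compute $\Psi\otimes_\Lambda A$. For $n$ dividing $M$, the polynomial $\Phi_n$ splits over $A$ into pairwise comaximal linear factors. So there is a $w_G(\sigma)$-equivariant isomorphism
\[
\Rt(\sigma)\otimes A\simeq\prod_{\phi\in\Sur(\sigma)}A,\qquad\chi\longmapsto\bigl(\zeta^{\langle\chi,\phi\rangle}\bigr)_\phi.
\]
Invariants of a finite group commute with the flat extension $\Lambda\to A$. When a group permutes the factors of a product freely, the invariants project isomorphically onto the product over a set of orbit representatives. Hence $\Psi\otimes_\Lambda A$ is a map
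\begin{equation}\label{extended}
\bK(\cX)\longrightarrow Q:=\prod_{(\sigma,\phi)\in\Sigma}K_*(X^\sigma,\CG(\sigma))_\geom\otimes_\Lambda A.
\end{equation}
By \eqref{psi}, its $(\sigma,\phi)$-component sends $a$ to $\sum_\chi\zeta^{\langle\chi,\phi\rangle}(a|_{X^\sigma})_\chi$, which is the restriction of $\theta\pi^*a$ to $\cU_{\sigma,\phi}$.

Now assume (R1) as well. Then every dual cyclic subgroup of a geometric stabilizer has order dividing $N$, so we can take $M=N$. By Corollary~\ref{geom}(iii) and Lemma~\ref{cover} we have $Q=\bK(I\cX)_\geom$, and \eqref{extended} is $\ch_\cX$. This is an isomorphism by Theorem~\ref{gln}. Since $A$ is a nonzero free $\Lambda$-module, $\Psi$ is an isomorphism. This proves the Main Theorem.\qed

\subsection{Hypotheses on $G$}

The rest of the paper is not needed for the proof. It compares our hypotheses with those of \cite{VV}.

\begin{proposition}\label{sharp}
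Assume {\rm(a)}, {\rm(c)} and {\rm(R2)}, and assume {\rm(R1)} for $\Omega=\overline k$ only. Then {\rm(R1)} holds for all $\Omega$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $X$ is of finite type over $k$;
\item[\rm(ii)] $G$ is smooth or abelian;
\item[\rm(iii)] $\Psi$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $M$ for which $\cX$ is admissible, and let $\cZ$ be the reduced complement of $\cU$ in $I\cX$. By Lemma~\ref{cover} we must show that $\cZ$ is empty.

(i) Here $\cZ$ is of finite type over $k$ and has no $\overline k$-point.

(ii) By Lemma~\ref{open} over $\overline k$, the orbits of the $\overline k$-points of $(\bH_G)_{\overline k}$ are open, so they cover it. Thus for any geometric point $(x,\psi)$, the image of $\psi$ is conjugate to a dual cyclic subgroup of $G_{\overline k}$. This subgroup is essential, so $(x,\psi)$ lies in $\cU$.

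(iii) Let $V$ be a faithful representation of $G$, and let $e=e(V)\in\R(G)[1/M]$ act on each factor of $Q$ by restriction to $\CG(\sigma)$. Then $Q[1/e]=\bK(\cU)_\geom$ by Corollary~\ref{geom}(i). By Lemma~\ref{nil} the element $e(1-e)$ is nilpotent, so $Q=Q[1/e]\times Q'$ with $e$ nilpotent in $Q'$. Take a prime $\ell\nmid M$. Modulo $\ell$, the class $e$ is congruent to an element of rank $1$ of $\R(G)$, and such an element is a unit in $Q$. Hence $Q'=\ell Q'$.

Both \eqref{extended} and $\ch_\cX$ are isomorphisms, so the restriction $\bK(I\cX)_\geom\to\bK(\cU)_\geom$ is surjective in all degrees, with kernel isomorphic to $Q'$. By (K2) the kernel in degree zero is $(K'_0(\cZ)\otimes A)[1/e]$. If $\cZ$ were nonempty, the rank at a generic point would map this group onto $A$. This is impossible, because $A\neq\ell A$.
\end{proof}

\begin{example}\label{counter}
Let $k$ be algebraically closed of characteristic $p>0$. Let $G=\alpha_p\rtimes\mu_p$ be the group of transformations $u\mapsto au+b$ of the affine line with $a^p=1$ and $b^p=0$. Being infinitesimal, $G$ acts on the generic point $X=\Spec k(u)$. The fixed locus of a nontrivial subgroup of $G$ is a proper closed subscheme of the line, so only the trivial subgroup is essential. Thus $N=1$, and (a), (c), (R2) hold, as does (R1) for $\Omega=\overline k$. The map $\Psi$ is the localization $K_*(X,G)\to K_*(X,G)_\geom$.

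The group $\alpha_p$ acts freely with quotient $\Spec k(u^p)$, on which $\mu_p$ acts trivially. So $K_0(X,G)=\ZZ[x]/(x^p-1)$, where $x$ is the character $a$ of $G$. The element $2-x\in\R(G)$ has rank $1$, but the quotient of $K_0(X,G)$ by it is $\ZZ/(2^p-1)\neq0$. Hence $\Psi$ is not an isomorphism.
\end{example}

\begin{remark}\label{weaker}
For a group $H$, let $\overline{\mathrm H}{}^1(H)$ be the space of first order deformations of the trivial $H$-torsor. In \cite[\S5.2]{VV} condition (c) is relaxed to $\dim\overline{\mathrm H}{}^1(C)=\dim\overline{\mathrm H}{}^1(G)^\sigma$, where $C=\CG(\sigma)$. Our proof applies under this condition too, because the orbit of each $\phi\in\Sur(\sigma)$ is still open.

To see this, embed $G$ in $\GL_n$, and put $F=\GL_n/G$ and $L=\mathrm C_{\GL_n}(\sigma)$. The presentation $BG=[F/\GL_n]$ gives an exact sequence
\[
0\to\Lie G\to\Lie\GL_n\to\mathrm T_1F\to\overline{\mathrm H}{}^1(G)\to0.
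\]
Its analogue for $C$ gives $\dim\overline{\mathrm H}{}^1(C)=\dim\Lie C-\dim C$. Its $\sigma$-invariants give $\dim\overline{\mathrm H}{}^1(G)^\sigma=\dim\Lie C-\dim L+\dim\mathrm T_1(F^\sigma)$. So the condition says that the smooth orbit $L/C\subseteq F^\sigma$ has the same tangent space as $F^\sigma$. As in Lemma~\ref{open}, this orbit is then open. Thus $BC$ is open in $[F^\sigma/L]$, which by \eqref{orbit} is open in $I(BG)=[\bH_G/G]$.
\end{remark}

\subsection{Final remarks}

Whether (c) can be omitted is left open in \cite{VV}. It cannot. Let the group of Example~\ref{counter} act on $\Spec k$, so that (a) and (b) hold: every dual cyclic subgroup over $\overline k=k$ is defined over $k$, which is the form of (b) required in \cite{VV}. The stabilizers of the rational points of the affine line are pairwise distinct copies of $\mu_p$ in $G$, and $G(k)$ is trivial. Hence $\cC(G)$ is infinite, and the statement of \cite{VV} fails without (c).

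Theorem~\ref{gln}, on the other hand, requires neither (b) nor (c). It describes $K_*(X,G)\otimes A$ for every action with finite geometric stabilizers, provided $M$ is divisible by the orders of all their dual cyclic subgroups. The two conditions serve only to show that $M=N$ will do, and to list the pieces of $I\cX$ in terms of subgroups defined over $k$.

\end{document}
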